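\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Acal}{{\mathcal A}}
\newcommand{\Bcal}{{\mathcal B}}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\Gcal}{{\mathcal G}}
\newcommand{\Mcal}{{\mathcal M}}
\newcommand{\Pcal}{{\mathcal P}}
\newcommand{\Qcal}{{\mathcal Q}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{An Elementary Proof of the Fatou Closedness Theorem under Model Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}
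\maketitle

\begin{abstract}
Maggis, Meyer-Brandis and Svindland proved that, when $ca_c^\ast=L^\infty_c$, a convex monotone set of quasi surely bounded random variables is weakly closed if and only if it is Fatou closed and $\Pcal$-sensitive. We give a short proof from a second moment estimate and one application of the Hahn--Banach extension theorem. It needs neither the Krein--\v Smulian theorem nor any compactness argument. The method also shows that the hypothesis $ca_c^\ast=L^\infty_c$ can be strictly weakened, and an example shows that it cannot be omitted.
\end{abstract}

\section{Introduction}

On a probability space $(\Omega,\Fcal,P)$, weak* closedness of a convex set of bounded random variables can be tested along sequences. This is the content of a classical result going back to Grothendieck \cite{Groth}:

\begin{theorem}\label{thm:classical}
For a convex set $\Acal\subset L^\infty_P$ the following are equivalent:
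\begin{enumerate}
\item $\Acal$ is $\sigma(L^\infty_P,L^1_P)$-closed.
\item $\Acal$ contains the limit of each of its bounded, $P$-almost surely convergent sequences.
\end{enumerate}
\end{theorem}

Under model uncertainty $P$ gives way to a possibly non-dominated family $\Pcal$ of probability measures with upper envelope $c$. The roles of $L^\infty_P$ and $L^1_P$ pass to the space $L^\infty_c$ of quasi surely bounded random variables and the space $ca_c$ of signed measures vanishing on $c$-null sets. For $\Acal\subset L^\infty_c$ the two properties become:
\begin{description}
\item[(WC)] $\Acal$ is closed in $\sigma(L^\infty_c,ca_c)$.
\item[(FC)] If a norm bounded sequence in $\Acal$ converges $\Pcal$-quasi surely to $X\in L^\infty_c$, then $X\in\Acal$.
\end{description}
The main result of Maggis, Meyer-Brandis and Svindland \cite[Theorem~3.9]{MMS} says that, if $ca_c^\ast=L^\infty_c$, a convex monotone set satisfies (WC) exactly when it satisfies (FC) and is $\Pcal$-sensitive. The last property means that membership in the set can be checked under one probability measure at a time.

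Our purpose is to give a simpler proof of this result, restated as Theorem~\ref{thm:main}. The proof in \cite{MMS} transports closedness between weak topologies on three spaces, and relies on the theorems of Krein--\v Smulian, Mazur and Fenchel--Moreau and on the $L^1$--$L^\infty$ duality. We use none of these, nor Theorem~\ref{thm:classical}. Instead we construct a measure separating the set from a given outside point. The only facts needed from functional analysis are the Hahn--Banach extension theorem and the completeness of $ca_c$.

The proof in \cite{MMS} is the only earlier one known to us, and its scheme reappears in \cite[Lemmas~29 and~30]{BM}. Related closedness theorems, which assume solidity, surplus invariance, or closedness along order convergent nets, are found in \cite{GM,LS1,LMS}. For $\Pcal$-sensitivity we refer to \cite{LS1,LS2}, and for the question of when $L^\infty_c$ is a dual space to \cite{KK,LMS}. The classical ideas on which we draw are credited in Remark~\ref{rem:credit}.

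The hypothesis $ca_c^\ast=L^\infty_c$ enters our argument in a single line. This allows us to replace it by the strictly weaker requirement that every measure in $ca_c$ has a support (Proposition~\ref{prop:support}). With no hypothesis on the model the theorem is false (Example~\ref{ex:tree}).

Section~\ref{sec:notation} fixes the notation. The complete proof is in Section~\ref{sec:proof}. Section~\ref{sec:hyp}, on the hypothesis, and Section~\ref{sec:appl}, on risk measures, are supplements on which the proof does not depend.

\section{Notation}\label{sec:notation}

We fix a measurable space $(\Omega,\Fcal)$ and a non-empty set $\Pcal$ of probability measures on it.

\begin{enumerate}
\item Put $c(A):=\sup_{P\in\Pcal}P(A)$. An event $A$ is \emph{polar} if $c(A)=0$, and \emph{quasi surely} (q.s.) means outside a polar event.

\item $L^\infty_c$ is the space of bounded measurable functions modulo q.s.\ equality, with the q.s.\ order and the norm $\|X\|:=\inf\{m\mid |X|\le m\text{ q.s.}\}$. Suprema of bounded sequences are taken pointwise on uniformly bounded representatives.

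\item $ca_c$ is the Banach space of finite, $\sigma$-additive signed measures vanishing on polar events, with the norm $\|\mu\|:=|\mu|(\Omega)$. The set of probability measures in $ca_c$ is denoted by $\Mcal_c$.

\item We write $\pair{\mu}{X}:=\int X\,d\mu$. Then
\begin{equation}\label{eq:norm}
\|X\|=\sup\{\pair{\mu}{X}\mid \mu\in ca_c,\ \|\mu\|\le1\}.
\end{equation}
Indeed, for $0<t<\|X\|$ some $P\in\Pcal$ charges one of the events $\{\pm X>t\}$, and we may take $\mu=\pm P(\,\cdot\mid\pm X>t)$.

\item The condition $ca_c^\ast=L^\infty_c$ means that each bounded linear functional on $ca_c$ equals $\pair{\cdot}{Z}$ for some $Z\in L^\infty_c$.

\item A set $\Acal\subset L^\infty_c$ is \emph{monotone} if $Y\in\Acal$, $X\in L^\infty_c$ and $X\ge Y$ imply $X\in\Acal$.
\end{enumerate}

\section{A direct route to the robust version of Theorem~\ref{thm:classical}}

Let us recall how (WC) is obtained in \cite{MMS}. For a given $Q\in\Mcal_c$, the intersection of $\Acal$ with a ball is mapped to $L^\infty_Q$ and on to $L^1_Q$. Its image is shown to be norm closed, hence weakly closed. This is pulled back through both maps, the resulting sets are intersected over $Q$, and the Krein--\v Smulian theorem removes the ball.

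We also treat bounded sets first, but by averaging inside $\Acal$. We then pass to all of $\Acal$ by successive corrections of one separating measure. The Hahn--Banach theorem is used in the following form: \emph{if $p$ is a real-valued sublinear function on a real vector space and $\mu$ is a point of that space, then there is a linear functional $\ell\le p$ with $\ell(\mu)=p(\mu)$.}

\subsection{$\Pcal$-sensitivity, averaging, and separation}\label{sec:proof}

\begin{definition}
A set $\Acal\subset L^\infty_c$ is \emph{$\Pcal$-sensitive} if it contains every $X\in L^\infty_c$ with the following property: for each $Q\in\Mcal_c$ there is $Y\in\Acal$ such that $X=Y$ $Q$-a.s.
\end{definition}

In \cite[Definition~3.5]{MMS} this is required with some subset $\Qcal\subset\Mcal_c$ in place of $\Mcal_c$. The two definitions agree, because the requirement persists when $\Qcal$ is enlarged.

\begin{proposition}\label{prop:necessary}
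Every set $\Acal\subset L^\infty_c$ satisfying (WC) is $\Pcal$-sensitive and satisfies (FC).
\end{proposition}

\begin{proof}
Dominated convergence gives (FC). Suppose that under each $Q\in\Mcal_c$ the variable $X$ agrees a.s.\ with an element of $\Acal$. Any $\mu_1,\dots,\mu_m\in ca_c$ are dominated by one $Q\in\Mcal_c$, so some $Y\in\Acal$ satisfies $\pair{\mu_i}{Y}=\pair{\mu_i}{X}$ for all $i$. Thus every weak neighbourhood of $X$ meets $\Acal$, and $X\in\Acal$.
\end{proof}

\begin{lemma}\label{lem:average}
Let $\Acal\subset L^\infty_c$ be convex, monotone and $\Pcal$-sensitive, and let it satisfy (FC). If $C\subset\Acal$ is non-empty and bounded, and $X\in L^\infty_c$ satisfies
\[
\pair{\mu}{X}\le\sup_{Y\in C}\pair{\mu}{Y}\qquad\text{for all }\mu\in ca_c,
\]
then $X\in\Acal$.
\end{lemma}

\begin{proof}
Fix $Q\in\Mcal_c$, and put $K:=\sup_{Y\in C}\|X-Y\|$ and $S_0:=0$. Given $S_{n-1}$, apply the hypothesis to $d\mu=S_{n-1}\,dQ$ to find $Y_n\in C$ with $E_Q[S_{n-1}(X-Y_n)]\le1$, and put $S_n:=S_{n-1}+X-Y_n$. Expanding the square gives $E_Q[S_n^2]\le n(2+K^2)$ by induction. Hence $\sum_n(S_{n^2}/n^2)^2$ has finite expectation, and so
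\[
U_n:=\frac{Y_1+\dots+Y_{n^2}}{n^2}=X-\frac{S_{n^2}}{n^2}\longrightarrow X\qquad Q\text{-a.s.}
\]
The bounded sequence $(U_n)$ lies in $\Acal$ by convexity. Therefore $\sup_{k\ge n}U_k\in\Acal$ by monotonicity, and $\limsup_nU_n\in\Acal$ by (FC). This element of $\Acal$ equals $X$ $Q$-a.s. As $Q$ was arbitrary, $\Pcal$-sensitivity gives $X\in\Acal$.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.9]{MMS}}]\label{thm:main}
Assume $ca_c^\ast=L^\infty_c$. For a convex monotone set $\Acal\subset L^\infty_c$ the following are equivalent:
\begin{enumerate}
\item (WC) holds.
\item (FC) holds and $\Acal$ is $\Pcal$-sensitive.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:necessary} gives (i) $\Rightarrow$ (ii). Assume (ii), with $\Acal\neq\emptyset$, and let $X\notin\Acal$. It suffices to find $\mu\in ca_c$ with $\sup_{Y\in\Acal}\pair{\mu}{Y}<\pair{\mu}{X}$. Translations and positive dilations preserve the assumptions, so we may suppose that $0\in\Acal$ and $\|X\|\le1$. For $n\ge1$ put
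\[
C_n:=\{Y\in\Acal\mid\|Y\|\le n\},\qquad s_n(\mu):=\sup_{Y\in C_n}\pair{\mu}{Y}.
\]
The functions $s_n$ are finite and sublinear, and $0\le s_1\le s_2\le\cdots$. We claim that
\begin{equation}\label{eq:correct}
\inf_{\nu\in ca_c}\big\{s_n(\nu)+\|\mu-\nu\|\big\}\le s_1(\mu)\qquad\text{for all }n\ge1,\ \mu\in ca_c.
\end{equation}
Denote the left-hand side by $p(\mu)$. Then $p$ is sublinear, and the choices $\nu=\mu$ and $\nu=0$ show that $0\le p\le\min(s_n,\|\cdot\|)$. Given $\mu$, take a linear $\ell\le p$ with $\ell(\mu)=p(\mu)$. Since $\ell\le\|\cdot\|$, the hypothesis $ca_c^\ast=L^\infty_c$ and \eqref{eq:norm} give $\ell=\pair{\cdot}{Z}$ with $\|Z\|\le1$. Since $\ell\le s_n$, Lemma~\ref{lem:average} gives $Z\in\Acal$. Thus $Z\in C_1$ and $p(\mu)=\pair{\mu}{Z}\le s_1(\mu)$, as claimed.

As $X\notin\Acal$, Lemma~\ref{lem:average} with $C=C_1$ yields $\mu_1\in ca_c$ and $r_1\in\R$ such that $s_1(\mu_1)<r_1<\pair{\mu_1}{X}$. If $s_n(\mu_n)<r_n$, then $s_1(\mu_n)<r_n$, so \eqref{eq:correct} provides $\mu_{n+1}\in ca_c$ with
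\[
s_{n+1}(\mu_{n+1})<r_n-\|\mu_{n+1}-\mu_n\|=:r_{n+1}.
\]
The positive numbers $r_n$ decrease to a limit $r$, and $\sum_n\|\mu_{n+1}-\mu_n\|=r_1-r$. Hence $\mu_n$ converges in norm to some $\mu\in ca_c$ with $\|\mu-\mu_1\|\le r_1-r$. Each $Y\in\Acal$ lies in $C_n$ for all large $n$, so
\[
\pair{\mu}{Y}=\lim_n\pair{\mu_n}{Y}\le r<\pair{\mu_1}{X}-(r_1-r)\le\pair{\mu}{X}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:credit}
The averaging in Lemma~\ref{lem:average} is the Hilbert space argument of Banach and Saks \cite{BS}, with a selection rule as in Blackwell \cite{Bl}. Passing to the indices $n^2$ comes from the usual proof of the strong law for uncorrelated variables. Replacing a sequence by its tail suprema is standard for monotone functionals; see \cite[Chapter~4]{FS} and the proof of \cite[Theorem~4.3]{MMS}.

Inequality \eqref{eq:correct} is a form of the classical formula for the support function of an intersection, and the recursion is a successive approximation as in the open mapping theorem. Together they carry out the work which \cite{MMS} delegates to the Krein--\v Smulian theorem. We claim no priority for this step as an approach to that theorem; see also \cite{RS}.
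\end{remark}

\subsection{The condition $ca_c^\ast=L^\infty_c$}\label{sec:hyp}

As in \cite{LMS}, an event $S$ is called a \emph{support} of $\mu\in ca_c$ if $|\mu|(\Omega\setminus S)=0$ and every $|\mu|$-null event contained in $S$ is polar.

If $ca_c^\ast=L^\infty_c$, then every $\mu\in ca_c$ has a support (cf.\ \cite{LMS}). To see this, let $Z$ represent the functional $\nu\mapsto\nu_a(\Omega)$, where $\nu_a$ is the part of $\nu$ which is absolutely continuous with respect to $|\mu|$. Then $Z=1$ $|\mu|$-a.e. If $N\subset\{Z=1\}$ is $|\mu|$-null, then $P(N)=\int_NZ\,dP=0$ for all $P\in\Pcal$. So $\{Z=1\}$ is a support.

\begin{proposition}\label{prop:support}
Theorem~\ref{thm:main} remains true if, instead of $ca_c^\ast=L^\infty_c$, we only assume that every $\mu\in ca_c$ has a support.
\end{proposition}

\begin{proof}
Only \eqref{eq:correct} needs a new argument. Given $\mu\in ca_c$ and a linear $\ell\le\min(s_n,\|\cdot\|)$, we have to find $Z\in C_1$ with $\pair{\mu}{Z}=\ell(\mu)$.

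By the Radon--Nikodym theorem and the $L^1$--$L^\infty$ duality for $|\mu|$, there is a measurable $g$ with $|g|\le1$ and $\ell(\nu)=\pair{\nu}{g}$ for all $\nu\ll|\mu|$. Let $S$ be a support of $\mu$ and put $Z:=g1_S+1_{\Omega\setminus S}$. Then $\|Z\|\le1$ and $\pair{\mu}{Z}=\ell(\mu)$. For $\nu\in ca_c$ write $\nu'$ for the restriction of $\nu$ to $\Omega\setminus S$. Since $\nu-\nu'\ll|\mu|$,
\[
\pair{\nu}{Z}-\ell(\nu)=\nu'(\Omega)-\ell(\nu').
\]
This expression is linear in $\nu$ and lies in $[0,2\nu(\Omega)]$ when $\nu\ge0$. Hence, for all $\nu\in ca_c$,
\[
\pair{\nu}{Z}\le s_n(\nu)+2\nu^+(\Omega)\le s_{n+2}(\nu).
\]
The last inequality holds because $C_n+2\cdot1_H\subset C_{n+2}$ for all $H\in\Fcal$, by monotonicity. Lemma~\ref{lem:average} now gives $Z\in C_1$.
\end{proof}

The next two examples use Ulam's theorem \cite{Ulam}: a finite measure defined on all subsets of a set of cardinality $\aleph_1$ is concentrated on a countable set. They do not require the continuum hypothesis. In both, $T$ is a set of cardinality $\aleph_1$ and $\Pcal$ consists of all Dirac measures on $\Omega$, so only the empty set is polar.

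\begin{example}
The hypothesis of Proposition~\ref{prop:support} is strictly weaker than $ca_c^\ast=L^\infty_c$. Let $\Omega=T\times\{0,1\}$, and let $\Fcal$ consist of the sets whose two sections in $T$ differ by a countable set. For $\mu\in ca_c$, Ulam's theorem applies to the image of $|\mu|$ on $T$. So $\mu$ is concentrated on a countable set, and its points of non-zero mass form a support. However, the bounded functional $\mu\mapsto\sum_{t\in T}\mu(\{(t,0)\})$ could only be represented by the indicator of $T\times\{0\}$, which is not measurable.
\end{example}

The counterexample to (FC) $\Rightarrow$ (WC) in \cite[Example~3.4]{MMS} is not $\Pcal$-sensitive. The following one is, and it shows that Theorem~\ref{thm:main} needs some hypothesis on the model.

\begin{example}\label{ex:tree}
Let $W$ be the set of non-empty finite words over $T$. Write $|w|$ for the length of $w$, and $w|_n$ for the first $n$ letters of a word or sequence. Let $[w]\subset W$ be the set of words beginning with $w$, and let $\Gcal$ be the $\sigma$-algebra generated by these sets. We take for $\Omega$ the disjoint union of two copies of $W$, the first equipped with $\Gcal$ and the second with its power set. Elements of $L^\infty_c$ are then pairs $(f,g)$ of bounded functions on $W$, with $f$ being $\Gcal$-measurable. Put
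\[
\Acal:=\Big\{(f,g)\;\Big|\;\liminf_nf(b|_n)+\sum_{n\ge1}2^{-n}g(b|_n)\ge0\ \text{ for all }b\in T^\N\Big\}.
\]
This set is convex and monotone. It is $\Pcal$-sensitive because the condition for a given $b$ involves only countably many points, and so can be checked under a mixture of their Dirac measures.

To prove (FC), we show that a pair with $|g|\le K$ belongs to $\Acal$ if and only if
\begin{equation}\label{eq:tree}
f(w)+\sum_{n\le|w|}2^{-n}g(w|_n)\ge-K2^{-|w|}\qquad\text{for all }w\in W.
\end{equation}
For sufficiency take $w=b|_m$ and let $m\to\infty$. For necessity, note that $f$ is measurable with respect to countably many of the generators $[v]$. Choose a letter $t$ occurring in none of these $v$, and let $b=wttt\cdots$. Then $f(b|_n)=f(w)$ for $n\ge|w|$, and the condition for $b$ gives \eqref{eq:tree}. As \eqref{eq:tree} is preserved under pointwise limits, (FC) follows.

Finally, $X:=(-1,0)$ is not in $\Acal$, but lies in its weak closure. Indeed, let $\mu_1,\dots,\mu_m\in ca_c$. By Ulam's theorem there is a countable $T_0\subset T$ such that, on the second copy of $W$, all $|\mu_i|$ are concentrated on the set $W_0$ of words over $T_0$. Put
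\[
E_k:=\bigcup_{w\in T_0^k}[w]\in\Gcal,\qquad X_k:=\big(-1+1_{E_k},\ 2^k1_{W\setminus W_0}\big).
\]
Then $X_k\in\Acal$: if $b|_k\in T_0^k$, the lower limit is $0$, and otherwise the $k$-th term of the series is $1$. Since $E_k\downarrow\emptyset$, we have $\pair{\mu_i}{X_k}\to\pair{\mu_i}{X}$ for each $i$. Hence (WC) fails.
\end{example}

\section{An application to risk measures}\label{sec:appl}

Proposition~\ref{prop:support} extends the representation of cash additive functionals in \cite[Theorem~4.3]{MMS} to models in which $ca_c^\ast=L^\infty_c$ may fail.

\begin{corollary}
Assume that every measure in $ca_c$ has a support. Let $f:L^\infty_c\to\R$ be convex and non-decreasing, with $f(X+m)=f(X)+m$ for $m\in\R$. Put $\Bcal:=\{f\le0\}$ and $\alpha(Q):=\sup_{Y\in\Bcal}E_Q[Y]$. The following are equivalent:
\begin{enumerate}
\item $\Bcal$ is $\Pcal$-sensitive and satisfies (FC).
\item $f(X)=\sup_{Q\in\Mcal_c}\{E_Q[X]-\alpha(Q)\}$ for all $X\in L^\infty_c$.
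\end{enumerate}
\end{corollary}

\begin{proof}
Under (ii) the set $\Bcal$ satisfies (WC), so Proposition~\ref{prop:necessary} gives (i). Assume (i). The inequality $\ge$ in (ii) holds because $X-f(X)\in\Bcal$. Let $m<f(X)$, so that $X-m\notin\Bcal$. By Proposition~\ref{prop:support}, applied to $-\Bcal$, there is $\mu\in ca_c$ with $\pair{\mu}{X-m}>\sup_{Y\in\Bcal}\pair{\mu}{Y}$. This $\mu$ is non-zero, and it is positive since $\Bcal$ is stable under subtracting positive elements. Its normalization $Q$ satisfies $E_Q[X]-\alpha(Q)>m$.
\end{proof}

\end{document}
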